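\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\tx}{\widetilde x}
\newcommand{\ty}{\widetilde y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Gradient Bounds for the Nonlinear Neumann Problem]
{Necessary and Sufficient Conditions for Gradient Bounds in the Nonlinear Neumann Problem via Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the bounded domains whose normal is square-Dini continuous, we characterize those in which the Neumann problem for the $p$-Laplacian, $1<p<\infty$, admits the global gradient bound of Cianchi and Maz'ya. The condition is the integral stability of an explicit nonlinear dynamical system attached to each boundary point. The same system determines all possible first-order asymptotics of solutions and decides their differentiability. The pointwise results also hold for equations with square-Dini coefficients. In the plane the validity of the gradient bound does not depend on $p$. In every higher dimension, the set of exponents for which it holds can be an arbitrary $F_\sigma$ subset of $(1,\infty)$.
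\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $U$ be a bounded domain in $\RR^n$, $n\ge2$, with unit normal $\nu$. Let $1<p<\infty$ and $a_0(z)=|z|^{p-2}z$. We study the Neumann problem
\begin{equation}\label{N}
-\dv a_0(\nabla u)=f\ \hbox{ in }U,\qquad \nu\cdot a_0(\nabla u)=0\ \hbox{ on }\partial U,
\end{equation}
where $f$ has mean zero and lies in the Lorentz space $L^{n,1}$, with norm $\|f\|_{n,1}=\int_0^\infty f^*(s)s^{1/n-1}ds$. A {\it weak solution} is a function $u\in W^{1,p}(U)$ with $\int a_0(\nabla u)\cdot\nabla\eta=\int f\eta$ for all $\eta\in W^{1,p}(U)$. Cianchi and Maz'ya \cite{CM} proved for $n\geq 3$ that
\begin{equation}\label{CM}
\|\nabla u\|_{L^\infty(U)}\le C\,\|f\|_{n,1}^{1/(p-1)}
\end{equation}
if $U$ is convex or $\partial U\in W^2L^{n-1,1}$. These sufficient conditions are the same for all $p$. We ask exactly when \eqref{CM} holds, and when solutions are differentiable at a given boundary point.

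We shall answer both questions when the normal, or the coefficients, have a nondecreasing modulus of continuity $\om$ satisfying the {\it square-Dini condition}
\begin{equation}\label{SD}
\int_0^1\om^2(r)\,\frac{dr}{r}<\infty .
\end{equation}
In this class Maz'ya and McOwen \cite{MM1}, \cite{MM2} found, for linear homogeneous equations, that the uniform stability of a linear dynamical system is sufficient for Lipschitz continuity at a point. Here the system is nonlinear:
\begin{equation}\label{DS}
\DD\xi:=\frac{d\xi}{dt}+R(t,\xi)=0,\qquad \xi(t)\in\RR^{n-1},
\end{equation}
with $R$ positively homogeneous of degree one in $\xi$. The vector $\xi(t)$ represents the slope of $u$ at distance $r=e^{-t}$ from the boundary point. We call \eqref{DS} {\it integrally stable}, with constant $K$, if
\begin{equation}\label{IS}
|\xi(t'')|\le K\Big(|\xi(t')|+\int_{t'}^{t''}|\DD\xi|\,dt\Big)
\end{equation}
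for every absolutely continuous curve $\xi$ on every interval $[t',t'']$. This is the homogeneous form of a notion due to Vrko\v c \cite{V}; see also \cite{CY}. For linear systems it coincides with uniform stability, by variation of constants. A curve defined for all large $t$ will be called {\it admissible} if $\DD\xi\in L^1$.

Write $x=(\tx,x_n)$, identify $\RR^{n-1}$ with $\{x_n=0\}$, and let $B_r^+$ and $S_+^{n-1}$ be the upper halves of $B_r=\{|x|<r\}$ and of the unit sphere. For $\xi\in\RR^{n-1}\setminus\{0\}$ put
\begin{equation}\label{Z}
\begin{gathered}
\sigma=\frac{\xi}{|\xi|},\qquad \kappa=\frac{p-2}{p-1},\qquad |x|_\sigma^2=|x|^2-\kappa(\sigma\cdot x)^2,\\
Z_\xi(x)=c_p\,|\xi|^{2-p}\,\frac{\tx-\kappa(\sigma\cdot x)\sigma}{|x|_\sigma^{n}},\qquad c_p=\frac1{|S^{n-1}_+|\sqrt{p-1}} .
\end{gathered}
\end{equation}
We describe the results in two cases: {\bf I.} Variable coefficients and a flat boundary. {\bf II.} The $p$-Laplacian and a curved boundary.

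\medskip\noindent
{\bf I.} Let $a(x,z)\in\RR^n$ be measurable in $x$, and $C^1$ and positively homogeneous of degree $p-1$ in $z\neq0$. Assume that $b=a-a_0$ satisfies
\begin{equation}\label{A}
|D_zb(x,z)|\le\om(|x|)\,|z|^{p-2}.
\end{equation}
No symmetry or variational structure is required. By a weak solution in $B_\rho^+$ we mean $u\in W^{1,p}(B_\rho^+)$ such that
\begin{equation}\label{W}
\int_{B_\rho^+}a(x,\nabla u)\cdot\nabla\eta\,dx=\int_{B_\rho^+}f\eta\,dx
\end{equation}
for all $\eta\in W^{1,p}(B_\rho^+)$ vanishing on $|x|=\rho$, where $f\in L^{n,1}$. The vector field in \eqref{DS} is
\begin{equation}\label{R1}
R(t,\xi)=\int_{S_+^{n-1}}\big(b(e^{-t}\theta,\xi)\cdot\nabla\big)Z_\xi(\theta)\,d\theta,\qquad R(t,0)=0 .
\end{equation}
Theorems \ref{th1} and \ref{th2} in Section 2 state that {\it the pointwise analogue of \eqref{CM} holds at $x=0$ if and only if \eqref{DS}, \eqref{R1} is integrally stable. In that case every solution has an expansion
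\begin{equation}\label{exp}
u(x)=u(0)+\xi(\log(1/|x|))\cdot\tx+o(|x|)\quad\hbox{as }x\to0
\end{equation}
with $\xi$ admissible, and every admissible curve occurs. Hence all solutions are differentiable at $0$ if and only if all admissible curves converge.}

For $p=2$ and $a_i=a_{ij}z_j$, the map \eqref{R1} is linear, and its $(\ell,k)$ entry is the mean of $a_{\ell k}-n\,\theta_\ell\theta_ja_{jk}$ over $S^{n-1}_+$. (For symmetric $a_{ij}$ this is the transpose of the matrix displayed in \cite{MM2}; our order of indices comes from Lemma \ref{le2}.) In this case we obtain the criteria of \cite{MM2} together with converses.

\medskip\noindent
{\bf II.} Let $U$ be given near $0$ by $x_n>h(\tx)$, where $h(0)=0$ and $|\nabla h(\tx)|\le\om(|\tx|)$. With $r=e^{-t}$, the vector field is now
\begin{equation}\label{R2}
R(t,\xi)=\frac{c_p\,|\xi|}{p-1}\int_{S^{n-2}}\frac{h(r\theta)}{r}
\left[\frac{n(\sigma\cdot\theta)\,(\theta-\kappa(\sigma\cdot\theta)\sigma)}{|\theta|_\sigma^{n+2}}-\frac{\sigma}{|\theta|_\sigma^{n}}\right]d\theta ,
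\end{equation}
and the same pointwise conclusions hold. If $\nu$ is square-Dini continuous, there is such a system at each boundary point. Theorem \ref{th4} in Section 3 states that {\it \eqref{CM} holds if and only if these systems are integrally stable with a common constant.}

\medskip
For $n=2$ the system is a scalar linear equation, and the criterion is a lower bound for an integral that does not involve $p$. For $n\ge3$ the situation is very different. Let $P(U)$ be the set of $p$ for which \eqref{CM} holds. We show in Section 4 that {\it the sets $P(U)$ of domains with square-Dini normal are precisely the $F_\sigma$ subsets of $(1,\infty)$.} For example, there are $C^1$ domains in $\RR^3$ in which \eqref{CM} holds only for $p=2$, or for all $p\ne2$, or exactly for the rational $p$. So the gradient bound can be neither interpolated nor perturbed in the exponent.

Let us indicate the method. The idea of following the linear part of $u$ through the scales comes from \cite{MM1}, \cite{MM2}; for the Dirichlet problem see \cite{KoM}. The projections and fixed point argument of \cite{MM2} depend on linearity. We linearize instead at each scale about the current slope and test the equation with the dipole $Z_\xi$ of the linearized operator. The error is quadratic in the excess, so a crude comparison with $p$-harmonic functions makes it summable. The comparison itself, and the way $f$ is measured, are familiar from nonlinear potential theory; cf.\ \cite{KuM}. For the converse we must make a solution follow a prescribed curve, which may be very unstable. We do this by feedback, adding at each scale a small source that cancels the accumulated deviation.

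Gradient regularity up to a $C^{1,\alpha}$ boundary is due to Lieberman \cite{L}; see \cite{A} for recent extensions. In the interior, Kuusi and Mingione \cite{KuM} proved continuity of $\nabla u$ for $f\in L^{n,1}$ and Dini coefficients. Conditions of Dini mean oscillation type are used in \cite{DLK} for the linear co-normal problem and in \cite{LO} for the $p$-Laplacian, and they are compared with the dynamical approach in \cite{MM3}. These are sufficient conditions. We know of no earlier necessary and sufficient condition for $p\ne2$ in the class \eqref{SD}. Our results are confined to that class, which does not contain all the domains of \cite{CM}. An example in Section 4 shows that Theorem \ref{th1} fails without \eqref{SD}.

\section{Two Model Problems in a Half-space}

In Sections 1 and 2 we assume \eqref{SD} and \eqref{A}. After a dilation we may suppose that $\om\le\frac12\min(1,p-1)$ on $(0,1]$, and we set $\om(r)=\om(1)$ for $r>1$. We use a ratio $\tau\in(0,1/4]$, to be fixed in terms of $n$ and $p$, and put $T=\log(1/\tau)$. Constants $c$ depend only on $n,p$, while constants $C$ may also depend on $\tau$. By Euler's identity $|b(x,z)|\le c\,\om(|x|)|z|^{p-1}$, so
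\begin{equation}\label{Lip}
|R(t,\xi)-R(t,\xi')|\le c\,\om(e^{-t})\,|\xi-\xi'| .
\end{equation}

Let $V(z)=|z|^{(p-2)/2}z$. We have the standard equivalences (cf.\ \cite{DSV})
\begin{equation}\label{V1}
(a(x,z)-a(x,z'))\cdot(z-z')\approx|V(z)-V(z')|^2\approx(|z|+|z'|)^{p-2}|z-z'|^2 ,
\end{equation}
which also hold for $a_0$. In Appendix A we check that, for $|\xi|=1$,
\begin{gather}
|z-z'|\le c\big(|V(z)-V(z')|+|V(z)-V(z')|^2+|V(z)-V(\xi)|^2\big),\label{V2}\\
|a(x,z)-a(x,\xi)-Da_0(\xi)(z-\xi)|\le c\big(|V(z)-V(\xi)|^2+\om^2(|x|)\big).\label{V3}
\end{gather}
Fix $q<n$ so close to $n$ that $q>\max(1,n/p)$ and $W^{1,p}(B_1)\subset L^{q'}(B_1)$. For $\xi\in\RR^{n-1}$ define
\[
M(r)^p=\fint_{B_r^+}|\nabla u|^p,\qquad E(r,\xi)^2=\fint_{B_r^+}|V(\nabla u)-V(\xi)|^2,\qquad
F(r)=r\Big(\fint_{B_r^+}|f|^q\Big)^{1/q}.
\]
As we also check in Appendix A,
\begin{equation}\label{Fsum}
\sum_{k\geq 0}F(\tau^k\rho)\le c\,\|f\|_{L^{n,1}(B_\rho^+)} .
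\end{equation}
The minimum $E(r)$ of $E(r,\cdot)$ is attained at the vector $\zeta(r)\in\RR^{n-1}$ for which $V(\zeta(r))$ is the tangential part of the mean of $V(\nabla u)$. Consequently
\begin{equation}\label{Pyth}
M(r)^p=|\zeta(r)|^p+E(r)^2,\qquad |V(\zeta(\tau r))-V(\xi)|\le\tau^{-n/2}E(r,\xi).
\end{equation}
For $\xi\neq0$ the relative excess is $\e(r,\xi)=|\xi|^{-p/2}E(r,\xi)$. Taking $z=\xi$ in \eqref{V2} and using homogeneity, we get
\begin{equation}\label{L1}
\fint_{B_r^+}|\nabla u-\xi|\le c\,\e(r,\xi)\,|\xi|\quad\hbox{if }\e(r,\xi)\le1 .
\end{equation}

Our first model is the $p$-Laplacian. We use the decay estimate of Diening, Stroffolini and Verde \cite{DSV}: there is $\alpha=\alpha(n,p)>0$ such that, if $v\in W^{1,p}(B_r)$ is $p$-harmonic, then the variance of $V(\nabla v)$ on $B_{\tau r}$ is at most $c\,\tau^{2\alpha}$ times its variance on $B_r$.

\begin{lemma}\label{le1}
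A weak solution of \eqref{W} in $B_r^+$ satisfies
\[
E(\tau r)^2\le c\,\tau^{2\alpha}E(r)^2+C\big(\om^2(r)M(r)^p+F(r)M(r)\big).
\]
\end{lemma}

\noindent{\bf Proof.} Let $v$ minimize $\int_{B_r^+}|\nabla v|^p$ subject to $v=u$ on $|x|=r$, and let $\Delta^2$ be the mean of $|V(\nabla u)-V(\nabla v)|^2$ over $B_r^+$. By \eqref{V1},
\[
|b(x,\nabla u)|\,|\nabla u-\nabla v|\le c\,\om(r)(|\nabla u|+|\nabla v|)^{p/2}|V(\nabla u)-V(\nabla v)| .
\]
Test both equations with $u-v$, and use $\|\nabla v\|_p\le\|\nabla u\|_p$ and Sobolev's inequality. This gives $\Delta^2\le c\,\om M^{p/2}\Delta+cFM$, so $\Delta^2\le c(\om^2M^p+FM)$.

The even reflection of $v$ is $p$-harmonic, and the last component of $V(\nabla v)$ is odd in $x_n$. Hence the variance of $V(\nabla v)$ on a centered ball is the quantity $E^2$ formed with $v$. It follows that $E(\tau r)\le c\,\tau^\alpha(E(r)+\Delta)+\tau^{-n/2}\Delta$. \hfill$\Box$

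\medskip
Our second model is the linear operator with the constant matrix
\[
L=Da_0(\xi)=|\xi|^{p-2}\big(I+(p-2)\sigma\otimes\sigma\big),\qquad L^{-1}=|\xi|^{2-p}(I-\kappa\,\sigma\otimes\sigma).
\]
Its Neumann function $\Gamma_\xi$ in $\RR^n_+$ with pole at $0$ satisfies $-L\nabla\Gamma_\xi=c_p\,x\,|x|_\sigma^{-n}$; the constant $c_p$ makes the flux through $S^{n-1}_+$ equal to $1$. Thus $Z_\xi=-\nabla_{\tx}\Gamma_\xi$, and
\begin{equation}\label{dipole}
\nabla_{\tx}\,\varphi(0)=-\int_{\RR^n_+}Z_\xi\,\dv(L\nabla\varphi)\,dx\quad\hbox{for $\varphi\in C_0^\infty(\RR^n)$ even in $x_n$.}
\end{equation}
Let $\chi$ be smooth and radial, with $\chi=0$ on $B_{1/2}$ and $\chi=1$ outside $B_1$, and let $\chi_r(x)=\chi(x/r)$. We introduce the $\RR^{n-1}$-valued quantities
\[
m_{r,\xi}(w)=-\int_{B_r^+}w\,\dv\big(L\nabla(\chi_rZ_\xi)\big)\,dx,\qquad
\beta(r,\xi)=\int_{B_r^+}(b(x,\xi)\cdot\nabla)(\chi_rZ_\xi)\,dx .
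\]
If $\varphi$ in \eqref{dipole} is affine on $B_r$, we may replace $Z_\xi$ by $\chi_rZ_\xi$ there and integrate by parts. This shows that
\begin{equation}\label{m1}
m_{r,\xi}(1)=0,\qquad m_{r,\xi}(\xi'\cdot x)=\xi'\quad\hbox{for all }\xi'\in\RR^{n-1}.
\end{equation}
The kernel of $m_{r,\xi}$ is $O(r^{-n-1})$, and it is smooth and homogeneous of degree zero in $\xi$. So Poincar\'e's inequality and \eqref{A} give
\begin{gather}
|m_{r,\xi}(w)|+|\xi|\,|D_\xi m_{r,\xi}(w)|\le c\fint_{B_r^+}|\nabla w|,\label{m2}\\
|\beta(r,\xi)|+|\xi|\,|D_\xi\beta(r,\xi)|\le c\,\om(r)|\xi| .\label{beta}
\end{gather}
The {\it corrected slope} $Y(r,\xi)=m_{r,\xi}(u)+\beta(r,\xi)$ obeys \eqref{DS} up to a source term and a quadratic error.

\begin{lemma}\label{le2}
Let $u$ be a weak solution of \eqref{W} in $B_r^+$, $r=e^{-t}$. Write $\om=\om(r)$, and suppose that $\e=\e(r,\xi)\le1$. Then
\begin{gather}
|Y(r,\xi)-\xi|\le c(\e+\om)|\xi|,\label{Ya}\\
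|Y(r,\xi')-Y(r,\xi)|\le c(\e+\om)|\xi'-\xi|\quad\hbox{if }|\xi'-\xi|\le|\xi|/2,\label{Yb}
\end{gather}
and, with $\eta=\chi_{\tau r}-\chi_r$,
\begin{equation}\label{Yc}
\Big|Y(\tau r,\xi)-Y(r,\xi)+\int_t^{t+T}R(s,\xi)\,ds-\int_{B_r^+} f\eta Z_\xi\,dx\Big|\le C(\e^2+\om^2)|\xi| .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We may assume $|\xi|=1$. Put $w=u-\xi\cdot x$. By \eqref{m1}, $m_{r,\xi'}(u)=\xi+m_{r,\xi'}(w)$ for every $\xi'\ne0$. Thus \eqref{Ya} and \eqref{Yb} follow from \eqref{L1}, \eqref{m2} and \eqref{beta}.

The function $\eta Z_\xi$ is smooth, even in $x_n$, and supported in $\tau r/2\le|x|\le r$. Therefore
\[
m_{\tau r,\xi}(u)-m_{r,\xi}(u)=\int_{B_r^+}(L\nabla w\cdot\nabla)(\eta Z_\xi)\,dx .
\]
Write $a(x,\nabla u)=a_0(\xi)+L\nabla w+b(x,\xi)+N$ and test \eqref{W} with $\eta Z_\xi$. The constant tangential vector $a_0(\xi)$ contributes nothing. By \eqref{V3}, $N$ contributes at most $C(\e^2+\om^2)$. The contribution of $b$ is
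\[
\beta(\tau r,\xi)-\beta(r,\xi)+\int_{B_r^+\setminus B_{\tau r}^+}(b(x,\xi)\cdot\nabla)Z_\xi\,dx .
\]
Since $\nabla Z_\xi$ is homogeneous of degree $-n$, the last integral is $\int_t^{t+T}R(s,\xi)\,ds$. This proves \eqref{Yc}. \hfill$\Box$

\section{Variable Coefficients and a Flat Boundary}

For $\rho\leq 1$ let $r_k=\tau^k\rho=e^{-t_k}$, and write $\om_k,F_k,M_k,E_k,\zeta_k$ for the values at $r_k$. By \eqref{SD}, $\sum\om_k^2\to0$ as $\rho\to0$. We take $\tau$ so small that Lemma \ref{le1} reads
\begin{equation}\label{Erec}
E_{k+1}^2\le\tfrac14E_k^2+C(\om_k^2M_k^p+F_kM_k).
\end{equation}
Two more conditions on $\tau$ will appear in the proof of Proposition \ref{pr2}. We first pass from solutions to curves.

\begin{proposition}\label{pr1}
There is $\de_0=\de_0(n,p)>0$ with the following property. Let $u$ be a weak solution of \eqref{W}. Suppose that for $j\le k<m$, where $m\le\infty$, we have $\zeta_k\ne0$ and $\e_k+\om_k\le\de_0$, where $\e_k=\e(r_k,\zeta_k)$. Then there is an absolutely continuous curve $\xi$ on $[t_j,t_m]$ such that, for these $k$,
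\begin{align}
\max_{[t_k,t_{k+1}]}|\xi-\zeta_k|&\le C(\e_k+\om_k)|\zeta_k|+CF_k|\zeta_k|^{2-p},\label{P1a}\\
\int_{t_k}^{t_{k+1}}|\DD\xi|\,dt&\le C(\e_k^2+\om_k^2)|\zeta_k|+CF_k|\zeta_k|^{2-p}.\label{P1b}
\end{align}
\end{proposition}

\noindent{\bf Proof.} By \eqref{Pyth}, $|\zeta_{k+1}-\zeta_k|\le C\e_k|\zeta_k|\le|\zeta_k|/2$. Also $\e(r_{k+1},\zeta_k)\le C\e_k\le 1$. Put $Y_k=Y(r_k,\zeta_k)$ and
\[
D_k=Y_{k+1}-Y_k+\int_{t_k}^{t_{k+1}}R(s,\zeta_k)\,ds .
\]
By \eqref{Yc} at radius $r_k$ and \eqref{Yb} at radius $r_{k+1}$, $|D_k|$ is bounded by the right side of \eqref{P1b}. On $[t_k,t_{k+1}]$ we join $Y_k$ to $Y_{k+1}$ by
\[
\xi(t)=Y_k-\int_{t_k}^tR(s,\zeta_k)\,ds+\frac{t-t_k}{T}D_k .
\]
Then \eqref{P1a} follows from \eqref{Ya}. Since $\DD\xi=R(t,\xi)-R(t,\zeta_k)+D_k/T$, \eqref{P1b} follows from \eqref{Lip} and \eqref{P1a}. \hfill$\Box$

\medskip
To pass from curves to solutions, let $G$ be a bounded Lipschitz domain with $G\cap B_1=B_1^+$, for instance $G=B_1^+$, and let $a$ satisfy \eqref{A} on $G$. For $f\in L^{n,1}(G)$ of mean zero, the Browder--Minty theorem gives $u\in W^{1,p}(G)$, unique up to a constant, with
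\begin{equation}\label{WG}
\int_Ga(x,\nabla u)\cdot\nabla\eta\,dx=\int_Gf\eta\,dx\quad\hbox{for all }\eta\in W^{1,p}(G).
\end{equation}
The constants in the next two results do not depend on $G$. We can therefore normalize by $u(x)\mapsto u(rx)/(\lambda r)$, which multiplies $\|f\|_{n,1}$ by $\lambda^{1-p}$.

\begin{lemma}\label{le3}
Let $0<\de<1$, $\rho\le1/2$, $\om(2\rho)\le\de$ and $\xi\in\RR^{n-1}\setminus\{0\}$. There is a smooth $f$ of mean zero, supported in $\rho\le|x|\le2\rho$, with $\|f\|_{n,1}\le c(\de)|\xi|^{p-1}$, for which the solution of \eqref{WG} has $\e(\rho,\xi)^2\le c\,\de$. If $\xi=e_1$, then $f$ is even in $x_2,\dots,x_{n-1}$.
\end{lemma}

\noindent{\bf Proof.} Normalize $\rho=|\xi|=1$. Let $v=\psi(x)\,\xi\cdot x$, where $\psi\in C_0^\infty(B_2)$ is radial and equals $1$ on $B_{3/2}$. Let $H$ be a radial mollification of $a_0(\nabla v)$, so fine that $H$ is supported in $B_2$, is constant on $B_1$, and satisfies $|H-a_0(\nabla v)|\le\de$. Take $f=-\dv H$. Since $H_n$ is odd in $x_n$, the right side of \eqref{WG} equals $\int H\cdot\nabla\eta$. Testing with $u$ gives $\|\nabla u\|_p\le c$. Testing with $u-v$ then gives
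\[
\int_G|V(\nabla u)-V(\nabla v)|^2\le c\int_{B_2^+}|H-a(x,\nabla v)|\,|\nabla u-\nabla v|\le c\,\de .\qquad\Box
\]

\begin{proposition}\label{pr2}
There is $\de_1=\de_1(n,p)>0$ with the following property. Let $\rho\le1/2$ and $m\le\infty$, and let $\xi$ be an absolutely continuous curve in $\RR^{n-1}\setminus\{0\}$ on $[t_0,t_m]$. Put $\xi_k=\xi(t_k)$ and $\ell_k=\int_{t_k}^{t_{k+1}}|\DD\xi|/|\xi|\,dt$. Suppose that
\[
\om(2\rho)+\sum_{k<m}\ell_k\le\de_1\qquad\hbox{and}\qquad
\Sigma:=|\xi_0|^{p-1}+\sum_{k<m}(\om_k^2+\ell_k)|\xi_k|^{p-1}<\infty .
\]
Then there is $f$ of mean zero with $\|f\|_{n,1}\le C\Sigma$ such that the solution of \eqref{WG} satisfies $\e(r_k,\xi_k)\le1/2$ for all integers $0\le k\le m$. If $m=\infty$, then $\e(r_k,\xi_k)\to0$.
\end{proposition}

\noindent{\bf Proof.} By \eqref{Lip}, $|\xi(t)-\xi_k|\le C(\om_k+\ell_k)|\xi_k|$ on $[t_k,t_{k+1}]$, and so
\begin{equation}\label{target}
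\Big|\xi_{k+1}-\xi_k+\int_{t_k}^{t_{k+1}}R(s,\xi_k)\,ds\Big|\le C(\om_k^2+\ell_k)|\xi_k| .
\end{equation}
We construct sources $f_k$ that vanish in $B_{r_k}^+$, with solutions $u_k$. Indicating the function in brackets, we set
\[
\e_k=\e[u_k](r_k,\xi_k),\qquad d_k=\frac{|Y[u_k](r_k,\xi_k)-\xi_k|}{|\xi_k|},\qquad X_k=\e_k^2+\vartheta d_k .
\]
We shall find $\vartheta>0$ and then $\de_*>0$, depending only on $n,p$, such that
\begin{equation}\label{Xrec}
X_k\le\de_*\quad\hbox{implies}\quad X_{k+1}\le\tfrac34X_k+C(\om_k^2+\ell_k).
\end{equation}
Lemma \ref{le3} and \eqref{Ya} provide $f_0$ with $X_0\le\de_*$ and $\|f_0\|_{n,1}\le C|\xi_0|^{p-1}$. If $\de_1$ is small, it follows that $X_k\le\de_*$ for all $k$.

For the inductive step normalize $r_k=|\xi_k|=1$, and drop the index $k$ from $u_k,\xi_k,\e_k,d_k,\om_k,\ell_k$. Let $A=B_{2\tau}^+\setminus B_\tau^+$. The components of $Z_\xi$ are linearly independent on $A$ and odd in $\tx$. Hence a linear combination $g$ of them, restricted to $A$, satisfies
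\[
\int g=0,\qquad \int gZ_\xi=\xi-Y[u](1,\xi),\qquad |g|\le \frac{c\,d}{\tau},\qquad \|g\|_{n,1}\le c\,d .
\]
Put $f_{k+1}=f_k+g$ and $v=u_{k+1}$.

First we show that $g$ has little effect at the preceding scale. Let $\Delta=\|V(\nabla v)-V(\nabla u)\|_{L^2(G)}$. By \eqref{V1}, Poincar\'e's inequality and \eqref{V2},
\[
\Delta^2\le c\int g(v-u)\le c\,d\int_{B_{2\tau}^+}|\nabla v-\nabla u|\le c\,d\,(\tau^{n/2}\Delta+\Delta^2+\e^2).
\]
Since $d$ is small, this yields
\begin{equation}\label{Delta}
\Delta\le c\,\tau^{n/2}d+c\,d^{1/2}\e\le c\,\tau^{n/2}d+C\e^2 .
\end{equation}
In particular $\e[v](1,\xi)\le c(\e+d)$. By \eqref{m2} and \eqref{V2}, if $\tau$ is small enough,
\[
|Y[v](1,\xi)-Y[u](1,\xi)|\le c(\Delta+\Delta^2+\e^2)\le\tfrac14d+C\e^2 .
\]

Next apply \eqref{Yc} to $v$. Its source in $B_1^+$ is $g$, and $\eta=1$ on $A$. By the choice of $g$ and \eqref{target},
\[
|Y[v](\tau,\xi)-\xi_{k+1}|\le\tfrac14d+C(\e^2+d^2+\om^2+\ell).
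\]
By \eqref{Yb}, replacing $Y[v](\tau,\xi)$ with $Y[v](\tau,\xi_{k+1})$ costs at most $C(\e+d+\om)(\om+\ell)$. As $|\xi_{k+1}|$ is close to $1$ and $d$ is small, we obtain
\begin{equation}\label{drec}
d_{k+1}\le\tfrac12d+C_1(\e^2+\om^2+\ell).
\end{equation}

It remains to estimate $\e_{k+1}$. The function $u$ has no source in $B_1^+$. So Lemma \ref{le1} for $u$, together with \eqref{Delta}, gives
\[
E[v](\tau)\le c\,\tau^\alpha\e+C(\om+d+\e^2).
\]
The vector $\zeta=\zeta[v](\tau)$ is close to $\xi$ by \eqref{Pyth}. By \eqref{m1},
\[
Y[v](\tau,\xi_{k+1})-\zeta=m_{\tau,\xi_{k+1}}(v-\zeta\cdot x)+\beta(\tau,\xi_{k+1}),
\]
and \eqref{L1}, \eqref{m2}, \eqref{beta} bound this by $c(E[v](\tau)+\om)$. Therefore
\[
\e_{k+1}\le c\big(E[v](\tau)+|\zeta-\xi_{k+1}|\big)\le c\big(E[v](\tau)+\om+d_{k+1}\big)\le\tfrac12\e+C(d+\om+\ell),
\]
provided $\tau$, and then $\e$, are small. This fixes $\tau$. Squaring, we have $\e_{k+1}^2\le\frac12\e^2+C(d^2+\om^2+\ell)$. Together with \eqref{drec}, this proves \eqref{Xrec} for $\vartheta=1/(4C_1)$ and small $\de_*$.

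Now undo the normalization. We have shown that
\[
\|f_{k+1}-f_k\|_{n,1}\le CX_k|\xi_k|^{p-1},\qquad
\|V(\nabla u_{k+1})-V(\nabla u_k)\|_{2}\le CX_k|\xi_k|^{p/2}r_k^{n/2}.
\]
The ratios $|\xi_{k+1}|/|\xi_k|$ are close to $1$, so \eqref{Xrec} gives $\sum X_k|\xi_k|^{p-1}\le C\Sigma$. Let $(f,u)$ be $(f_m,u_m)$ if $m<\infty$. If $m=\infty$, the last two estimates show that $f_k$ converges in $L^{n,1}$ and $\nabla u_k$ in $L^p$, and we take the limit. Summing the second estimate from the index $k$ onward gives
\[
\e[u](r_k,\xi_k)\le X_k^{1/2}+C\sup_{j\ge k}X_j .
\]
This is at most $1/2$ for small $\de_*$. If $m=\infty$, it tends to zero by \eqref{Xrec}. \hfill$\Box$

\medskip
We can now prove the pointwise criterion.

\begin{theorem}\label{th1}
Under \eqref{SD} and \eqref{A} the following are equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{DS}, \eqref{R1} is integrally stable on $[0,\infty)$.
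\item[(ii)] There is $K_1$ such that, for $0<r\le\rho\le1$, all weak solutions of \eqref{W} satisfy
\[
\Big(\fint_{B_r^+}|\nabla u|^p\Big)^{1/p}\le K_1\Big(\fint_{B_\rho^+}|\nabla u|^p\Big)^{1/p}+K_1\|f\|_{L^{n,1}(B_\rho^+)}^{1/(p-1)} .
\]
\item[(iii)] There is $K_2$ such that all solutions of \eqref{WG} satisfy $\sup_{r\le1}M(r)\le K_2\|f\|_{n,1}^{1/(p-1)}$.
\end{enumerate}
Moreover, $K_1$ is bounded in terms of $n,p,\om$ and the constant $K$ in \eqref{IS}, and $K$ is bounded in terms of $n,p,\om,K_2$.
\end{theorem}

\noindent{\bf Proof.} (i)$\Rightarrow$(ii). Let $\lambda=1/(16K)$, and let $\gamma\in(0,\lambda)$ be small in terms of $n,p,K$. At the cost of a constant depending on $\om$, we may assume that $\rho$ is so small that $\sum\om_k^2\le\gamma$. By homogeneity and \eqref{Fsum}, it suffices to show that $M_0\le\gamma$ and $\sum F_k\le\gamma$ imply $M_k\le1$ for all $k$.

Suppose that $m$ is the first index with $M_m>1$. Summing \eqref{Erec} gives $\sum_{k\le m}E_k^2\le C\gamma$. By \eqref{Pyth}, $|\zeta_0|\le\gamma$ and $|\zeta_m|^p\ge1-C\gamma$, and the steps of the sequence $V(\zeta_k)$, $k\le m$, are at most $C\sqrt\gamma$. So there is $j<m$ with
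\[
|\zeta_j|\le2\lambda,\qquad|\zeta_{m-1}|\ge\tfrac12,\qquad\lambda\le|\zeta_k|\le1\quad\hbox{for }j\le k<m .
\]
Proposition \ref{pr1} yields a curve with $|\xi(t_j)|\le3\lambda$, $|\xi(t_m)|\ge\frac14$ and $\int|\DD\xi|\le C(\lambda)\gamma$. Then \eqref{IS} gives $\frac14\le\frac3{16}+KC(\lambda)\gamma$, which is false for small $\gamma$.

(ii)$\Rightarrow$(iii). This follows from the energy inequality $\|\nabla u\|_{L^p(G)}^{p-1}\le C(G)\|f\|_{n,1}$.

(iii)$\Rightarrow$(i). Let $0<\lambda<1$, and suppose that a curve on $[t',t'']\subset[T_0,\infty)$ satisfies
\begin{equation}\label{cross}
\lambda=|\xi(t')|\le|\xi(t)|\le|\xi(t'')|=1,\qquad\int_{t'}^{t''}|\DD\xi|\,dt\le\lambda^2 .
\end{equation}
If $\lambda$ is small and $T_0$ is large, Proposition \ref{pr2} applies with $t_0=t'$ and with $t_m$ the last grid point not exceeding $t''$. Moreover $|\xi_m|\ge1/2$. The resulting solution has
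\[
M(r_m)^{p/2}\ge\tfrac12|\xi_m|^{p/2},\qquad \|f\|_{n,1}\le C\Big(\lambda^{p-1}+\lambda+\sum\om_k^2\Big).
\]
This contradicts (iii) for suitable $\lambda$ and $T_0$, depending only on $n,p,\om,K_2$. Fix these values, so that \eqref{cross} is impossible.

Consider any nonzero curve on a compact subinterval of $[T_0,\infty)$, normalized by $\max|\xi|=1$. Either its initial value has norm at least $\lambda$, or $\int|\DD\xi|\ge\lambda^2$, since otherwise a subarc would satisfy \eqref{cross}. Thus \eqref{IS} holds on $[T_0,\infty)$ with $K=\lambda^{-2}$. On $[0,T_0]$ we use \eqref{Lip} and Gronwall's inequality. \hfill$\Box$

\begin{theorem}\label{th2}
Suppose that the conditions of Theorem \ref{th1} hold. Then every weak solution of \eqref{W} has the expansion \eqref{exp} with a bounded admissible curve $\xi$. Conversely, every admissible curve occurs in \eqref{exp} for some weak solution with $f\in L^{n,1}$. In particular, all weak solutions are differentiable at $0$ if and only if every admissible curve has a limit as $t\to\infty$.
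\end{theorem}

\noindent{\bf Proof.} By \eqref{IS}, an admissible curve is bounded, and it either tends to zero or is eventually bounded away from zero. Its oscillation on intervals of fixed length tends to zero.

We claim that if $\xi$ is admissible and $E(r_k,\xi(t_k))\to0$, then \eqref{exp} holds. After even reflection, the H\"older estimate for quasilinear equations with right side in $L^q$, $q>n/p$, applies to $u$; see \cite{S}, or use Morrey's inequality if $p>n$. Hence the functions $(u(r_kx)-u(0))/r_k-\xi(t_k)\cdot x$ are equicontinuous on $\overline{B_{1/2}^+}$. They vanish at $0$, and their gradients tend to zero in $L^p$. So they tend to zero uniformly, which proves the claim.

Let $u$ be a weak solution. By Theorem \ref{th1}, $M_k$ is bounded, so $\sum E_k^2<\infty$ by \eqref{Erec}. If $\liminf|\zeta_k|=0$, then $\liminf M_k=0$. Applying (ii) with $\rho=r_k$ shows that $M(r)\to0$, and we take $\xi\equiv0$. Otherwise Proposition \ref{pr1}, with $j$ large and $m=\infty$, gives an admissible curve with $\xi(t_k)-\zeta_k\to0$. In both cases the claim applies.

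Conversely, let $\xi$ be admissible. If $\xi(t)\to0$, take $u=0$. Otherwise apply Proposition \ref{pr2} with $t_0$ large and $m=\infty$, and use the claim. Finally, a function satisfying \eqref{exp} is differentiable at $0$ exactly when $\xi$ has a limit. \hfill$\Box$

\medskip
If $R$ is linear in $\xi$, it is enough to test convergence on the solutions of \eqref{DS}. Indeed, for $t\geq t'$ an admissible curve stays within $K\int_{t'}^\infty|\DD\xi|$ of the solution through $\xi(t')$. In general there is the following analogue of the eigenvalue conditions in \cite{MM2}.

\begin{corollary}\label{co1}
Let $\mu(t)=\max_{|\sigma|=1}(-\sigma\cdot R(t,\sigma))$. If $\int_{t'}^{t''}\mu\,dt$ is bounded above for $t'<t''$, then the conditions of Theorem \ref{th1} hold. If moreover $\int_0^t\mu\to-\infty$, then every weak solution is differentiable at $0$ with $\nabla u(0)=0$.
\end{corollary}

\noindent{\bf Proof.} Integrate the inequality $\frac{d}{dt}|\xi|\le\mu|\xi|+|\DD\xi|$. \hfill$\Box$

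\begin{remark}\label{rk}
Sections 1 and 2 also apply at an interior point. One replaces $B_r^+$, $S^{n-1}_+$, $\RR^{n-1}$, $\tx$ by $B_r$, $S^{n-1}$, $\RR^n$, $x$ and omits the reflections. This characterizes the square-Dini coefficients for which a gradient bound of the type proved in \cite{KuM} holds at a point. In particular (ii) holds in balls for the $p$-Laplacian, where $R=0$.
\end{remark}

\section{Curved Boundaries and the Global Estimate}

Let $U$ and $h$ be as in case {\bf II}. The substitution $x=(\ty,y_n+h(\ty))$ preserves volume. It transforms \eqref{N} near $0$ into \eqref{W} with
\[
a(y,z)=J^{t}a_0(Jz),\qquad Jz=z-z_n\nabla h(\ty).
\]
Thus \eqref{A} holds near $0$ with $c\,\om$ in place of $\om$. For $\xi\in\RR^{n-1}$ we have $J\xi=\xi$, and so
\[
b(y,\xi)=-\big(a_0(\xi)\cdot\nabla h(\ty)\big)\,e_n .
\]
This field is divergence free. We apply the divergence theorem in $B_r^+\setminus B_{\tau r}^+$ and then integrate by parts on the flat face, obtaining
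\[
\int_{B_r^+\setminus B_{\tau r}^+}(b\cdot\nabla)Z_\xi\,dy=-\int_{\tau r<|\ty|<r}h\,(a_0(\xi)\cdot\nabla)Z_\xi(\ty,0)\,d\ty+S(r,\xi)-S(\tau r,\xi),
\]
where
\[
S(r,\xi)=\frac1r\int_{|y|=r,\ y_n>0}(b\cdot y)\,Z_\xi+\frac1r\int_{|\ty|=r}h\,(a_0(\xi)\cdot\ty)\,Z_\xi(\ty,0).
\]
Differentiating \eqref{Z} and using $1-\kappa=1/(p-1)$, we find
\[
-(a_0(\xi)\cdot\nabla)Z_\xi(\theta)=\frac{c_p|\xi|}{p-1}
\left[\frac{n(\sigma\cdot\theta)(\theta-\kappa(\sigma\cdot\theta)\sigma)}{|\theta|_\sigma^{n+2}}-\frac{\sigma}{|\theta|_\sigma^{n}}\right],\qquad\theta\in S^{n-2}.
\]
So the term on the flat face is $\int_t^{t+T}R(s,\xi)\,ds$ with $R$ given by \eqref{R2}. This $R$ satisfies \eqref{Lip}, and $S$ satisfies \eqref{beta}. Hence Lemma \ref{le2} holds for \eqref{R2} once $\beta$ is replaced by $\beta-S$. Section 2 used $R$ and $\beta$ only through their homogeneity, \eqref{Lip}, \eqref{beta} and Lemma \ref{le2}. Since $|x|/|y|\to1$ at the origin, we have proved the following.

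\begin{theorem}\label{th3}
Let $U$ be given near $0$ by $x_n>h(\tx)$, where $h(0)=0$, $|\nabla h(\tx)|\le\om(|\tx|)$ and \eqref{SD} holds. Then Theorems \ref{th1} and \ref{th2} and Corollary \ref{co1} hold near $0$ for the problem \eqref{N}, with $U\cap B_r$ in place of $B_r^+$ and with $R$ given by \eqref{R2}.
\end{theorem}

Now let $U$ be a bounded $C^1$ domain with $|\nu(x)-\nu(x')|\le\om(|x-x'|)$, where $\om$ satisfies \eqref{SD}. We call $U$ a {\it square-Dini domain}. There is $r_*>0$ such that, around each $x_0\in\partial U$, the boundary is a graph over the disc of radius $r_*$ in the tangent plane. The defining function satisfies $|\nabla h_{x_0}(\tx)|\le2\om(2|\tx|)$. Let $R_{x_0}$ be the corresponding field \eqref{R2}, for $t\geq\log(1/r_*)$. By Gronwall's inequality, the choice of $r_*$ does not affect the next statement.

\begin{theorem}\label{th4}
Let $U\subset\RR^n$, $n\geq 2$, be a square-Dini domain and let $1<p<\infty$. The estimate \eqref{CM} holds for all weak solutions of \eqref{N} if and only if the systems $d\xi/dt+R_{x_0}(t,\xi)=0$, $x_0\in\partial U$, are integrally stable with a constant independent of $x_0$.
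\end{theorem}

\noindent{\bf Proof.} Assume the stability. Theorem \ref{th3} and the energy inequality give
\begin{equation}\label{balls}
\Big(\fint_{U\cap B_r(x_0)}|\nabla u|^p\Big)^{1/p}\le C(U)\,\|f\|_{n,1}^{1/(p-1)}
\end{equation}
for all $x_0\in\partial U$ and $r>0$. Let $x\in U$ be a Lebesgue point of $|\nabla u|^p$, let $d=\dist(x,\partial U)$, and let $x_0$ be a nearest boundary point. By Remark \ref{rk}, $|\nabla u(x)|$ is bounded by a constant times the sum of $\|f\|_{n,1}^{1/(p-1)}$ and the $L^p$ mean of $\nabla u$ over $B_d(x)$. Since $B_d(x)\subset U\cap B_{2d}(x_0)$, \eqref{CM} follows from \eqref{balls}.

Conversely, assume \eqref{CM} and fix $x_0$. Multiply $h_{x_0}$ by a radial cutoff at a small radius independent of $x_0$. The substitution above then becomes a volume-preserving $C^1$ diffeomorphism of $\RR^n$ whose differential is close to the identity. After a dilation it transforms \eqref{N} into a problem \eqref{WG}. The estimate \eqref{CM} gives condition (iii) of Theorem \ref{th1} with $K_2$ independent of $x_0$. So \eqref{IS} holds with $K$ independent of $x_0$. \hfill$\Box$

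\section{Examples: Dependence on the Exponent}

For $n=2$ we have $S^{0}=\{\pm1\}$ and $|\theta|_\sigma^2=1/(p-1)$, so \eqref{R2} becomes
\[
R(t,\xi)=\frac{h(r)+h(-r)}{\pi\sqrt{p-1}\;r}\,\xi .
\]
Solving this scalar equation, we obtain from Theorems \ref{th3} and \ref{th4}:

\begin{corollary}\label{co2}
In a planar square-Dini domain, \eqref{CM} holds for one $p$, and then for all $p$, if and only if
\[
\int_{r_1}^{r_2}\frac{h_{x_0}(r)+h_{x_0}(-r)}{r^2}\,dr
\]
is bounded below for $x_0\in\partial U$ and $0<r_1<r_2<r_*$. In that case all solutions are differentiable at $x_0$ if and only if the integral has a limit, finite or $+\infty$, as $r_1\to0$.
\end{corollary}

For $p=2$ this agrees with Warschawski's asymptotics for conformal maps \cite{W}, as discussed in \cite{MM2}.

For $n\ge3$ the direction of $\xi$ matters. Given $H\in C(S^{n-2})$ and a unit vector $\sigma\in\RR^{n-1}$, let
\begin{equation}\label{Q}
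\begin{gathered}
Q_p[H](\sigma)=\frac{c_p}{p-1}\int_{S^{n-2}}H(\theta)\,k_\kappa(\sigma\cdot\theta)\,d\theta,\\
k_\kappa(s)=\frac{n(1-\kappa)s^2}{(1-\kappa s^2)^{n/2+1}}-\frac1{(1-\kappa s^2)^{n/2}} .
\end{gathered}
\end{equation}
Then $\sigma\cdot R(t,\sigma)=Q_p[H](\sigma)$ with $H(\theta)=h(r\theta)/r$. The following is proved in Appendix B.

\begin{lemma}\label{le4}
Let $n\ge3$, let $I\subset(1,\infty)$ be a compact interval, and let $g\in C(I)$ and $\de>0$. There is $H\in C^\infty(S^{n-2})$, even in each coordinate, such that for all $p\in I$ and all unit vectors $\sigma$,
\[
|Q_p[H](e_1)-g(p)|\le\de,\qquad Q_p[H](\sigma)\ge g(p)-\de .
\]
\end{lemma}

\begin{theorem}\label{th5}
Let $n\ge3$. A set $P\subset(1,\infty)$ equals $P(U)$ for some square-Dini domain $U\subset\RR^n$ if and only if it is an $F_\sigma$ set. The domain can be chosen smooth except at one point, with $\om(r)=O(1/\log(1/r))$, and such that for each $p\notin P$ the problem \eqref{N} has a solution with $f\in L^\infty$ and $\nabla u\notin L^\infty$.
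\end{theorem}

\noindent{\bf Proof.} The field \eqref{R2} depends continuously on $p$. So the set of $p$ for which all the systems of a given domain satisfy \eqref{IS} with a fixed $K$ is closed in $(1,\infty)$. By Theorem \ref{th4}, $P(U)$ is an $F_\sigma$ set.

Conversely, let $P$ be the union of an increasing sequence of compact sets $P_k$. Enumerate the continuous functions
\[
k\min\{1,\,l\dist(p,P_k)\},\qquad k,l=1,2,\dots,
\]
as $g_1,g_2,\dots$, with the convention $\dist(p,\emptyset)=\infty$. Then $\sup_jg_j(p)<\infty$ if and only if $p\in P$. Apply Lemma \ref{le4} with $I=[1+1/j,\,j+2]$, $g=\pm g_j$ and $\de=2^{-j}$ to obtain functions $H_j^\pm$.

Choose smooth functions $\varphi_j^\pm\ge0$ of integral $1$, with disjoint compact supports in $(10,\infty)$ occurring in the order $\varphi_1^-,\varphi_1^+,\varphi_2^-,\dots$. We require that
\[
\big(|\varphi^\pm_j|+|(\varphi^\pm_j)'|+|(\varphi^\pm_j)''|\big)(t)\,\big(1+\|H_j^\pm\|_{C^2}\big)\le1/t .
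\]
The functions $(\Lambda t)^{-1}\psi((\log t-s)/\Lambda)$ serve this purpose, with a fixed bump $\psi$ and large $\Lambda,s$. Define
\[
h(r\theta)=r\sum_j\big(\varphi_j^-(t)H_j^-(\theta)+\varphi_j^+(t)H_j^+(\theta)\big),\qquad t=\log(1/r).
\]
Then $|h|/r+|\nabla h|+r|\nabla^2h|\le c(n)/\log(1/r)$, so $\nabla h$ has the stated modulus of continuity. Take a smooth bounded domain that meets $B_1$ in $B_1^+$ and is symmetric in each of $x_1,\dots,x_{n-1}$. Let $U$ be obtained from it by replacing the flat face with the graph of $h$.

Let $p\in P$. For all large $j$, the function $\mu$ of Corollary \ref{co1} at the origin satisfies $\mu\le(\mp g_j(p)+2^{-j})\varphi_j^\pm$ on the support of $\varphi_j^\pm$. It vanishes off these supports. The terms $\mp g_j(p)$ cancel over each complete pair of supports, and at most two pairs meet a given interval only in part. Hence
\[
\int_{t'}^{t''}\mu\,dt\le2\sup_jg_j(p)+C(p,U),
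\]
and \eqref{balls} holds with $x_0=0$.

For small $d$ the domains $d^{-1}U$ have uniformly $C^2$ boundaries in $1/2<|x|<2$. At such boundary points $|\mu|\le Ce^{-t}$, so Corollary \ref{co1} applies uniformly. The first part of the proof of Theorem \ref{th4} then bounds $|\nabla u|$ near $|x|=d$ in terms of $\|f\|_{n,1}^{1/(p-1)}$ and the $L^p$ mean of $\nabla u$ over $U\cap B_{2d}$. The latter is controlled by \eqref{balls}. Away from the origin $\partial U$ is smooth, so \eqref{CM} holds.

Now let $p\notin P$. Flatten the boundary at $0$ as in the proof of Theorem \ref{th4}. Let $u$ be the solution from Lemma \ref{le3} with $\xi=e_1$ and with $\de,\rho$ small. Its source is bounded and vanishes in $B_\rho^+$. By uniqueness $u$ is even in $x_2,\dots,x_{n-1}$, so each $\zeta_k$ is a multiple of $e_1$.

Put $\e_k=\e(r_k,\zeta_k)$. As long as $\e_k$ is small, \eqref{Pyth} and \eqref{Erec} give
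\[
|\zeta_{k+1}-\zeta_k|\le C\e_k|\zeta_k|,\qquad \e_{k+1}^2\le\tfrac12\e_k^2+C\om_k^2 .
\]
By induction all $\e_k$ are small, $\zeta_k=|\zeta_k|e_1\neq0$, and $\sum\e_k^2<\infty$. Let $\xi$ be the curve of Proposition \ref{pr1} and $y=e_1\cdot\xi$. On $[t_k,t_{k+1}]$ we have $y\approx|\zeta_k|$ and $|\xi-ye_1|\le C(\e_k+\om_k)y$. By \eqref{Lip} and \eqref{P1b}, the function $y'/y+e_1\cdot R(t,e_1)$ is therefore integrable on $[t_0,\infty)$. Thus
\[
y(t)\approx\exp\Big(-\int_{t_0}^te_1\cdot R(s,e_1)\,ds\Big).
\]
By Lemma \ref{le4}, at the right end of the support of $\varphi_j^-$ the exponent is $g_j(p)+O(1)$, which is unbounded in $j$. Since $M_k\geq|\zeta_k|$, the gradient of $u$ is unbounded. \hfill$\Box$

\medskip
Finally we show that \eqref{SD} cannot be dropped from Theorem \ref{th1}. Let $n=p=2$, use polar coordinates $(r,\phi)$, and for large $t=\log(1/r)$ put
\[
y(t)=(1+2t^{-1/2}\cos t)^{1/2},\qquad\gamma=y^2-y',\qquad a(x,z)=z+(\gamma-1)(z\cdot\theta^\perp)\theta^\perp ,
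\]
where $\theta^\perp=(-\sin\phi,\cos\phi)$. Then \eqref{A} holds with $\om=C(\log(1/r))^{-1/2}$, and $R=\frac12(\gamma-1)\xi$. The integral $\int^\infty(\gamma-1)\,dt$ converges, so \eqref{DS} is integrally stable. However, $u=\exp(-\int^ty)\cos\phi$ solves $u_{tt}+\gamma u_{\phi\phi}=0$, so it is a weak solution with $f=0$. Since $y=1+t^{-1/2}\cos t-\frac1{2t}\cos^2t+O(t^{-3/2})$, the ratio $u/r$ grows like $t^{1/4}$ along $\phi=0$.

\appendix
\section{Elementary inequalities}

We prove \eqref{V2}, \eqref{V3} and \eqref{Fsum}. Let $D=|V(z)-V(z')|$. Suppose that $\frac12\le|z|\le2$. By \eqref{V1}, $D\approx|z-z'|$ when $|z-z'|\le1$, and $D^2\approx|z-z'|^p\ge|z-z'|$ otherwise. For all other $z$ we have $|V(z)-V(\xi)|\ge1/c$, and so
\[
|z-z'|\le2+|V(z)|^2+|V(z')|^2\le c\big(|V(z)-V(\xi)|^2+D^2\big).
\]
This proves \eqref{V2}.

If $|z-\xi|\le\frac12$, Taylor's formula for $a_0$ and \eqref{A} bound the left side of \eqref{V3} by $c(|z-\xi|^2+\om|z-\xi|)$, and $|z-\xi|\approx|V(z)-V(\xi)|$. If $|z-\xi|\ge\frac12$, it is bounded by $c(1+|z|^{p-1}+|z|)\le c|z-\xi|^p\approx|V(z)-V(\xi)|^2$. This proves \eqref{V3}.

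For \eqref{Fsum}, extend $f$ by zero outside $B_\rho^+$ and let $s=|B_r^+|$. Since $f^*$ is nonincreasing,
\[
F(r)\le c\,s^{1/n-1/q}\Big(\int_0^s(f^*)^q\Big)^{1/q}\le c\,s^{1/n-1/q}\int_0^sf^*(\lambda)\lambda^{1/q-1}d\lambda .
\]
As $q<n$, Fubini's theorem gives $\int_0^\infty F(r)\,dr/r\le c\|f\|_{n,1}$. It remains to note that $F(r)\le cF(r')$ for $r\le r'\le2r$.

\section{Properties of the boundary kernel}

Here we prove Lemma \ref{le4}. We first show that the functions $p\mapsto Q_p[H](e_1)$, where $H$ is a continuous even function of $\theta_1$, are dense in $C(I)$. Suppose that a signed measure annihilates them, and let $\lambda$ be its product with $c_p/(p-1)$. Since $n\ge3$, the distribution of $\theta_1$ has positive density on $(-1,1)$. Hence $\int_Ik_\kappa(s)\,d\lambda(p)=0$ for $|s|<1$. Now
\[
k_\kappa(s)=\big(2(1-\kappa)\partial_\kappa-1\big)(1-\kappa s^2)^{-n/2}.
\]
So the Taylor coefficient of $s^{2j}$ at $s=0$ is a positive multiple of $2j\kappa^{j-1}-(2j+1)\kappa^j$, a polynomial of exact degree $j$. Therefore $\lambda$ annihilates all polynomials in $\kappa$. Since $\kappa$ is an injective function of $p$, we get $\lambda=0$, which proves the density.

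Choose such an $H_1$ with $|Q_p[H_1](e_1)-g(p)|\le\de/3$ on $I$. The function $Q_p[H_1](\sigma)$ is continuous in $(p,\sigma)$ and even in $\sigma$. Hence $Q_p[H_1](\sigma)\ge g(p)-2\de/3$ for all $p\in I$ and all $\sigma$ in a neighborhood of $\pm e_1$.

Next we compute $Q_p[\,|\theta_i|\,]$. Let $\Gamma=c_p(n-2)^{-1}|x|_\sigma^{2-n}$, restricted to $\RR^{n-1}$. Since $\sigma\cdot Z_\sigma=-\partial_\sigma\Gamma$, the calculation in Section 3 shows that $Q_p[H](\sigma)=\int_{S^{n-2}}H\,\partial_\sigma^2\Gamma\,d\theta$. Both $|x_i|\partial_\sigma\Gamma$ and $\Gamma$ are homogeneous of degree $2-n$. When we integrate by parts in the shell $1<|\tx|<2$, or in its halves $\pm x_i>0$, the terms on the two spheres therefore cancel. This gives
\[
Q_p[\,|\theta_i|\,](\sigma)=-\sigma_i\int_{S^{n-2}}\operatorname{sgn}(\theta_i)\,\partial_\sigma\Gamma\,d\theta
=2\sigma_i^2\int_{S^{n-2}\cap\{\theta_i=0\}}\Gamma .
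\]
Let $H_0=|\theta_2|+\dots+|\theta_{n-1}|$. Then $Q_p[H_0](\sigma)$ vanishes at $\sigma=\pm e_1$ and is positive elsewhere. By compactness, $H_1+\Lambda H_0$ satisfies the inequalities of Lemma \ref{le4}, with $2\de/3$ in place of $\de$, when $\Lambda$ is large. We take for $H$ a sufficiently close uniform approximation of this function that is smooth and even in each coordinate. \hfill$\Box$

\end{document}
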